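\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\blam}{\boldsymbol\lambda}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\bGam}{\boldsymbol\Gamma}
\newcommand{\cL}{\mathcal L}

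\title{Degree Bounds for Equations with Nested Catalytic Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of polynomial fixed point equations with several nested catalytic variables.
Popescu's theorem shows that their solutions are algebraic, but it does not bound their degree.
By extending the perturbed kernel method to these systems, we obtain the solution from a critical
point of one explicit polynomial. For $m$ catalytic variables, each with $n$ equations of order~$k$
and degree~$\delta$, where $nk\geq2$, this gives the degree bound $\delta^{16n(nk)^m}$ over any field.
Examples show that the exponent is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

A recursive decomposition of a combinatorial class often works only if some additional parameters
are recorded. Each of them contributes a catalytic variable to the resulting functional equation.
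With one such variable, the situation is well understood. Bousquet-M\'elou and Jehanne~\cite{bmj}
gave a constructive proof that a polynomial fixed point equation has an algebraic solution.
Buchacher and Kauers~\cite{bk} treated linear systems, in order to count inhomogeneous walks in a
half-space; see~\cite{abbg} for a related form of the kernel method. Notarantonio and
Yurkevich~\cite{ny1,ny2} treated nonlinear systems. Explicit degree bounds for one catalytic variable
can be found in their papers and in~\cite{bns}. With two catalytic variables, algebraicity is lost in
general, as the walks in the quarter plane show~\cite{bmm}.

It is not lost if the catalytic variables are \emph{nested}. This means that the unknown series depend on
sets of variables which form a chain, like $F(t,u_1,u_2)$, $F(t,u_1,0)$ and $F(t,0,0)$.
The nested approximation theorem of Popescu~\cite{popescu} (see also~\cite[Thm.~5.8]{rond}) implies that
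a polynomial system with a unique nested power series solution has an algebraic solution.
Bonichon et al.~\cite{bbdp} have applied this theorem in enumeration. However, it rests on general
N\'eron desingularization and says nothing about the size of the algebraic equations.
Ultraproduct arguments as in~\cite{bdld} do not yield explicit bounds either. For linear nested
problems, there is a simpler proof~\cite{cpr}, and there is an algorithm for Hironaka's division of
algebraic series~\cite{ach}. For nonlinear equations, the effective results
of~\cite{bmj,ny1,ny2} stop at one catalytic variable. To our knowledge, it has remained open to
give an effective version, with any explicit degree bound, for two or more nested catalytic variables.

We solve this problem for systems of fixed point type with any number of catalytic variables
(Section~\ref{sec:2}). The plan of the proof is taken from Buchacher and Kauers~\cite{bk}, who in turn
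build on~\cite{bmj}. They perturb a linear system so that its kernel matrix is diagonal to first order,
with distinct roots. Then they eliminate the unknown functions with left null vectors at these
roots, and conclude with a block Vandermonde determinant. Our contribution is to carry this out
for all catalytic variables at once. The roots are arranged in a tree, and the left null vectors become
the Lagrange multipliers of a single critical point problem (Section~\ref{sec:3}). The resulting bound is
doubly exponential in the number of variables, and we show that its exponent has the right order of
magnitude (Section~\ref{sec:4}). Doubly exponential degrees occur already for a class of lattice walks in the
orthant (Section~\ref{sec:5}).

\section{Equations with Nested Catalytic Variables}\label{sec:2}

Let $\K$ be any field and let $\bu=(u_1,\dots,u_m)$. For each \emph{level} $j=1,\dots,m$, fix positive
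integers $n_j$ and $k_j$, and polynomials $w_{j,1},\dots,w_{j,n_j}\in\K[u_1,\dots,u_j]$ which are monic of
degree~$k_j$ in~$u_j$. The unknown of level $j$ is a vector $\bF_j\in\K[u_1,\dots,u_j][[t]]^{n_j}$.
Division with remainder with respect to $u_j$ writes its components uniquely as
\begin{equation}\label{eq:div}
  F_{j,i}=\sum_{l=0}^{k_j-1}c_{j,i,l}\,u_j^l+w_{j,i}\,G_{j,i},
\end{equation}
with $c_{j,i,l}\in\K[u_1,\dots,u_{j-1}][[t]]$ and $G_{j,i}\in\K[u_1,\dots,u_j][[t]]$.
We collect the $n_jk_j$ series $c_{j,i,l}$ in a vector $\bc_j$ and the $n_j$ series $G_{j,i}$ in a
vector~$\bG_j$. The vector $\bc_{m+1}$ is empty. A \emph{nested system} is a system of the form
\begin{equation}\label{eq:sys}
  \bF_j=\bA_j(u_1,\dots,u_j,\bc_{j+1})
  +t\,\bQ_j(t,u_1,\dots,u_j,\bc_1,\dots,\bc_{j+1},\bG_1,\dots,\bG_j)\qquad(j=1,\dots,m),
\end{equation}
where $\bA_j$ and $\bQ_j$ are vectors of polynomials over~$\K$. Such a system has exactly one solution:
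once the terms of order less than $l$ in $t$ are known, it determines the coefficients of $t^l$ in
$\bF_m,\bF_{m-1},\dots,\bF_1$, in this order.

The usual equations with divided differences fit into this scheme. If $w_{j,i}=u_j^k$, then the $c_{j,i,l}$
are the first Taylor coefficients of $F_{j,i}$ at $u_j=0$. In this case $F_{j,i}$ and its divided differences
$\Delta_jF_{j,i},\dots,\Delta_j^kF_{j,i}$, where $\Delta_jF=(F-F|_{u_j=0})/u_j$, are polynomials in
$u_j,\bc_j,\bG_j$, so they may appear in $\bQ_j,\dots,\bQ_m$. The term $\bA_j$ allows us to declare
components of $\bc_{j+1}$ to be unknowns of level~$j$, and so to take their divided differences with
respect to~$u_j$. Other choices of the divisors, such as $u_j(u_j-1)$ or $u_j-u_{j-1}$, give access to evaluations
at several points or on a diagonal.

\begin{example}\label{ex:1}
Consider walks in $\mathbb N^2$ which start at the origin and use the steps $(1,1)$, $(0,-1)$ and $(-1,0)$,
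where the last step is allowed only on the horizontal axis. Their generating function satisfies
\[
  F=1+tu_1u_2F+t\Delta_2F+t\Delta_1\bigl(F|_{u_2=0}\bigr).
\]
With $F_2=F=c_2+u_2G_2$ and $F_1=F|_{u_2=0}=c_1+u_1G_1$, this becomes the nested system
\[
  F_1=c_2,\qquad F_2=1+t\bigl(u_1u_2(c_2+u_2G_2)+G_2+G_1\bigr).
\]
The series $c_1$ counts the walks which return to the origin.
\end{example}

We say that a nested system has \emph{degree at most}~$\delta$ if the right hand side of~\eqref{eq:div}
and the entries of $\bA_j$ and $t\bQ_j$ all have total degree at most $\delta$ as polynomials in $t$, $\bu$ and the
components of the $\bc_l$ and~$\bG_l$. In particular, $\delta\geq2$. Define
\[
  T_0=0,\qquad T_j=n_jk_j(T_{j-1}+1),\qquad M=2\sum_{j=1}^m\bigl(T_j+n_j(T_j+1)\bigr).
\]
Suppose that $n_j=n$ and $k_j=k$ for all~$j$, with $nk\geq2$. Then
$T_j=nk+\dots+(nk)^j\leq2(nk)^j-2$, so $\sum_jT_j\leq4(nk)^m-4-2m$, and therefore
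\begin{equation}\label{eq:M}
  M+1\leq16\,n(nk)^m.
\end{equation}

\begin{thm}\label{thm:main}
Consider the solution of a nested system of degree at most~$\delta$. Let $Y\in\K[\bu][[t]]$ be a polynomial
of total degree at most $\delta$ in $t$, $\bu$ and the components of the $\bc_j$ and~$\bG_j$, for instance
a component of some~$\bF_j$. Then there is a nonzero polynomial $\Phi\in\K[t,\bu,z]$ of total degree at
most $\delta^{M+1}$ such that $\Phi(t,\bu,Y)=0$.
\end{thm}

The proof is given in the next section. A first consequence is that algebraic equations for $Y$ can be found
and certified with a number of terms that is known in advance.

\begin{cor}\label{cor:1}
Let $Y$ be as in Theorem~\ref{thm:main} and let $D=\delta^{M+1}$. If $\Psi\in\K[t,\bu,z]$ has total degree
at most $E$ and $\Psi(t,\bu,Y)=\mathrm O(t^{DE+1})$, then $\Psi(t,\bu,Y)=0$.
\end{cor}
\begin{proof}
We may assume that $\Psi\neq0$ and that the polynomial $\Phi$ of Theorem~\ref{thm:main} is irreducible.
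The resultant of $\Phi$ and $\Psi$ with respect to $z$ has total degree at most $DE$ and belongs to the
ideal generated by $\Phi$ and~$\Psi$. Setting $z=Y$ shows that it is divisible by $t^{DE+1}$.
So it is zero, and $\Phi$ divides~$\Psi$.
\end{proof}

With $E=D$, computing an annihilating polynomial becomes a problem of linear algebra.
With $\Psi=z$, we see that $Y$ is zero as soon as its first $D+1$ coefficients are.

\section{Solutions as Critical Points}\label{sec:3}

In the kernel method, the catalytic variable is replaced by as many roots as there are unknown
boundary series. For a nested system, this suggests $n_1k_1$ values for~$u_1$, then $n_2k_2$ values for $u_2$
above each of them, and so on. We introduce one copy of the equations for each of these choices.
We also keep a copy in which $\bu$ is left as it is.

To this end, consider the following tree. Its root $*_0$ has level~$0$. For $j=1,\dots,m$, every node of
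level $j-1$ has $n_jk_j$ \emph{ordinary} children, namely $k_j$ of each \emph{colour} $i\in\{1,\dots,n_j\}$.
The node $*_{j-1}$ has one further child~$*_j$, which has no colour. The nodes $*_j$ are called
\emph{starred}. There are $T_j$ ordinary nodes of level~$j$.

To a node $\rho$ of level $j\geq1$ we attach vectors $\bG_\rho$ and $\blam_\rho$ of $n_j$ variables each.
We also attach a variable $x_\rho$ if $\rho$ is ordinary, and we put $x_{*_j}=u_j$.
To a node $\rho$ of level $j<m$ we attach a vector $\bc_\rho$ of $n_{j+1}k_{j+1}$ variables, one for each of its
ordinary children. Altogether these are $M$ variables, not counting $t$ and~$\bu$.

Let $\bP_j$ be the vector of polynomials obtained by subtracting the right hand side of~\eqref{eq:sys}
from the right hand side of~\eqref{eq:div}. For a node $\rho$ of level $j\geq1$, let
$\rho_0,\rho_1,\dots,\rho_j$ be the path from the root to~$\rho$. Write
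$\bx_{[\rho]}=(x_{\rho_1},\dots,x_{\rho_j})$, and let $\bP_\rho$ be obtained from $\bP_j$ by the substitutions
\[
  u_l\mapsto x_{\rho_l},\qquad \bG_l\mapsto\bG_{\rho_l},\qquad \bc_{l}\mapsto\bc_{\rho_{l-1}}.
\]
Finally, let $\bphi=(\bphi_1,\dots,\bphi_m)$ consist of vectors $\bphi_j$ of $n_jk_j$ new indeterminates, which
we treat as constants. Define
\begin{equation}\label{eq:L}
  f=\sum_{j=1}^m\bphi_j\cdot\bc_{*_{j-1}},\qquad
  \cL=f+\sum_{\rho\neq *_0}\blam_\rho\cdot\bP_\rho.
\end{equation}
A \emph{critical point} of $\cL$ is a common zero of its partial derivatives with respect to the $M$
variables. The Jacobian matrix of these derivatives is the \emph{Hessian} of~$\cL$.

For $m=1$, the derivatives with respect to $\bG_\rho$ say that $\blam_\rho$ is a left null vector of the kernel
matrix $\partial\bP_1/\partial\bG_1$ at $u_1=x_\rho$, as in~\cite{bk}. If moreover $n_1=1$, we recover
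the equations $P=\partial P/\partial G=\partial P/\partial u=0$ of~\cite{bmj} at each ordinary node.

\begin{example}
In Example~\ref{ex:1}, let us keep only the root and the chain of two ordinary nodes below it, and take
$f=c_1$. Then
\[
  \cL=c_1+\lambda_1(c_1+x_1G_1-c_2)
  +\lambda_2\bigl((1-tx_1x_2)(c_2+x_2G_2)-1-tG_2-tG_1\bigr).
\]
The derivatives with respect to $c_1,c_2,G_1,G_2$ give $\lambda_1=-1$, $\lambda_2=-U/t$ and $x_1=x_2=U$,
where $U=t(1+U^3)$. For these values, $\cL$ reduces to $-\lambda_2$. At a critical point we also have
$\cL=c_1$, so $c_1=U/t=1+t^3+3t^6+12t^9+\cdots$. This is the expected answer, because the sum of the two
coordinates performs a walk with steps $+2$ and~$-1$, which determines the original walk.
\end{example}

We first prove Theorem~\ref{thm:main} for systems satisfying two genericity conditions
(Lemma~\ref{lem:3}), and then remove these conditions by a perturbation.

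Critical points will be produced by the following lemma. It concerns a function on a manifold of dimension~$2T$
which is constant on a submanifold of dimension~$T$. On this submanifold, only $T$ equations
remain to be solved. Subscripts denote Jacobian matrices.

\begin{lem}\label{lem:1}
Let $\Omega$ be a field. Let $\bx$ and $\bg$ be vectors of $T$ variables each, and let $\by$ and $\blam$ be
vectors of $N$ variables each. Let $\bP\in\Omega[t,\bx,\bg,\by]^N$, $f\in\Omega[\by]$ and $\bom\in\Omega^T$.
Suppose that $\bGam\in\Omega[[t,\bx-\bom]]^T$ and $\bH\in\Omega[[t,\bx-\bom]]^N$ are such that, after
substituting $\bg=\bGam$ and $\by=\bH$,
\begin{enumerate}
\item[(a)] $\bP$ is zero and $f$ does not depend on~$\bx$;
\item[(b)] $\bP_\by$ is invertible at $t=0$, $\bx=\bom$;
\item[(c)] the vector $\bB=f_\by\bP_\by^{-1}\bP_\bg$ vanishes at $t=0$, $\bx=\bom$, and the matrix
  $\bB_\bx$ is invertible there.
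\end{enumerate}
Then there are $\bX\in\Omega[[t]]^T$ with $\bX(0)=\bom$ and $\boldsymbol\Lambda\in\Omega[[t]]^N$ such that
$(\bX,\bGam(t,\bX),\bH(t,\bX),\boldsymbol\Lambda)$ is a critical point of $\cL=f+\blam\cdot\bP$ with
invertible Hessian.
\end{lem}
\begin{proof}
By (c) and the formal implicit function theorem, there is $\bX\in\Omega[[t]]^T$ with $\bX(0)=\bom$ and
$\bB(t,\bX)=0$. By (b), we may use $\bx$, $\bh=\bg-\bGam(t,\bx)$ and $\bp=\bP(t,\bx,\bg,\by)$ as formal
coordinates in place of $\bx,\bg,\by$. Write $\hat f(t,\bx,\bh,\bp)$ for $f$ in these coordinates, so that
$\cL=\hat f+\blam\cdot\bp$. By (a), the equations $\bh=\bp=0$ are equivalent to $\bg=\bGam$, $\by=\bH$,
and $\hat f_\bx(t,\bx,0,0)=0$. The chain rule gives $\hat f_\bh(t,\bx,0,0)=-\bB$. Hence all first derivatives of
$\cL$ vanish at
\[
  \bx=\bX,\qquad\bh=0,\qquad\bp=0,\qquad\blam=\boldsymbol\Lambda:=-\hat f_\bp(t,\bX,0,0).
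\]
The Hessian with respect to $(\bx,\bh,\bp,\blam)$ at this point has the form
\[
  \begin{pmatrix}
    0&-\bB_\bx^\top&*&0\\
    -\bB_\bx&*&*&0\\
    *&*&*&\mathbf I_N\\
    0&0&\mathbf I_N&0
  \end{pmatrix}.
\]
Its determinant is $\pm\det(\bB_\bx)^2$, which is not zero. At a critical point, a change of coordinates multiplies the
Hessian from both sides by invertible matrices, so the claim also holds in the original coordinates.
\end{proof}

To apply the lemma to~\eqref{eq:L}, let $\Omega$ be an algebraic closure of $\K(\bphi,\bu)$. We assign
a value $\omega_\rho\in\Omega$ to every node other than the root, level by level, and write $\bom_{[\rho]}$
for the values along the path to~$\rho$. For starred nodes, let $\omega_{*_j}=u_j$. If $\pi$ has level $j-1$, its $k_j$ children
of colour $i$ receive the roots of $w_{j,i}(\bom_{[\pi]},X)$. The first condition is the following.
\begin{enumerate}
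\item[(G1)] For every node $\pi$ of level less than~$m$, the ordinary children of $\pi$ receive pairwise distinct values.
\end{enumerate}
Let $\rho$ be an ordinary node of level $j$ and colour~$i$. Consider the polynomial of degree less than $k_j$
which takes the value $1$ at $x_\rho$, and the value $0$ at $x_\sigma$ for all other children $\sigma$ of
the same parent with the same colour. Let $\bL_\rho$ be the vector, indexed like~$\bc_j$, which has the coefficients of this polynomial
at the positions $(i,0),\dots,(i,k_j-1)$ and zeros elsewhere. If (G1) holds, then $\bL_\rho$ is defined and nonzero
at $\bx=\bom$. If $j<m$, we also put
$\mathbf a_\rho=(\partial A_{j,i}/\partial\bc_{j+1})(\bx_{[\rho]},\bc_\rho)$.
The second condition refers to the solution $\bc_j(t,u_1,\dots,u_{j-1})$ of the system.
\begin{enumerate}
\item[(G2)] Whenever $\rho$ is an ordinary node of level $j$ with an ordinary parent~$\pi$, we have
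  $\mathbf a_\pi\cdot\bL_\rho\neq0$ at $\bx=\bom$ and $\bc_\pi=\bc_j(0,\bom_{[\pi]})$.
\end{enumerate}

Let $\bx$ consist of the $x_\rho$ for the ordinary nodes~$\rho$. Let $\bg$ consist of the variables
$g_\rho=G_{\rho,i}$, where $\rho$ is ordinary and $i$ is its colour. Let $\by$ consist of all remaining
components of the $\bG_\rho$ and all components of the~$\bc_\rho$, and let $\bP$ consist of all components of
the~$\bP_\rho$. Then $\bx$ and $\bg$ have length $\sum_jT_j$, while $\by$ and $\bP$ have length
$\sum_jn_j(T_j+1)$. We define $\bGam$ and $\bH$ by evaluating the solution of the system along the paths of the tree:
\begin{equation}\label{eq:subst}
  \bG_\rho=\bG_j(t,\bx_{[\rho]}),\qquad\bc_\rho=\bc_{j+1}(t,\bx_{[\rho]})\qquad(\rho\text{ of level }j).
\end{equation}
These series have polynomial coefficients in~$\bx$, so they belong to $\Omega[[t,\bx-\bom]]$.

\begin{lem}\label{lem:2}
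If (G1) and (G2) hold, then these data satisfy the assumptions of Lemma~\ref{lem:1}.
\end{lem}
\begin{proof}
Under~\eqref{eq:subst}, each equation $\bP_\rho=0$ is an instance of~\eqref{eq:sys}, and $f$ becomes
$\sum_j\bphi_j\cdot\bc_j(t,u_1,\dots,u_{j-1})$, which does not involve~$\bx$. This shows~(a).

For (b) and (c) we may set $t=0$, so the $\bQ_j$ disappear. Let $\rho$ be an ordinary node with level~$j$,
colour $i$ and parent~$\pi$, and write $w_\rho=w_{j,i}(\bx_{[\rho]})$. The $i$th equation in $\bP_\rho=0$ reads
\begin{equation}\label{eq:interp}
  \sum_{l=0}^{k_j-1}c_{\pi,i,l}\,x_\rho^l=z_\rho,\qquad\text{where}\quad
  z_\rho=A_{j,i}(\bx_{[\rho]},\bc_\rho)-w_\rho g_\rho.
\end{equation}
For fixed~$\pi$, these equations form a linear system for~$\bc_\pi$. Its matrix is block diagonal with $n_j$
Vandermonde blocks, so by (G1) it is invertible at $\bx=\bom$. The solution is
\begin{equation}\label{eq:lagr}
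  \bc_\pi=\sum_\rho z_\rho\bL_\rho,
\end{equation}
where $\rho$ runs through the ordinary children of~$\pi$. In this way, the equations~\eqref{eq:interp} determine
all the $\bc_\pi$ in terms of $\bx$ and~$\bg$, starting at level $m-1$ and ending at the root.

Each of the remaining equations is the $i'$th component of some $\bP_\rho=0$, where $\rho$ is starred or $i'$ is not
its colour. The variable $G_{\rho,i'}$ occurs in this equation only, with the coefficient
$w_{j,i'}(\bx_{[\rho]})$. At $\bx=\bom$ this coefficient is not zero: for ordinary nodes this follows from~(G1),
and for starred nodes it is the nonzero polynomial $w_{j,i'}(u_1,\dots,u_j)$. Thus $\bP_\by$ is block triangular with invertible diagonal
blocks, which shows~(b).

The entry $B_\rho$ of $\bB$ is the derivative of $-f$ with respect to~$g_\rho$ when $\by$ is eliminated by means of
$\bP=0$. By~\eqref{eq:interp} and~\eqref{eq:lagr}, a change of $g_\rho$ affects $f$ only along the path from
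$\rho$ back to its nearest starred ancestor. The chain rule gives $B_\rho=w_\rho b_\rho$, where for $\rho$ of
level $j$ with parent~$\pi$,
\[
  b_\rho=\begin{cases}
    \bphi_j\cdot\bL_\rho&\text{if $\pi$ is starred,}\\
    b_\pi\,(\mathbf a_\pi\cdot\bL_\rho)&\text{if $\pi$ is ordinary.}
  \end{cases}
\]
Substitute~\eqref{eq:subst} and evaluate at $\bx=\bom$. Then $\bphi_j\cdot\bL_\rho\neq0$, because $\bL_\rho$ is a
nonzero vector which is algebraic over $\K(\bu)$. Together with~(G2), it follows that $b_\rho\neq0$ for all~$\rho$.
On the other hand, $w_\rho$ vanishes at~$\bom$. Therefore $\bB$ vanishes there, and
$\partial B_\rho/\partial x_\sigma=b_\rho\,\partial w_\rho/\partial x_\sigma$. This is zero unless $\sigma$ lies
on the path to~$\rho$. It is not zero for $\sigma=\rho$, since $\omega_\rho$ is a simple root by~(G1). So $\bB_\bx$ is
triangular with nonzero diagonal, which shows~(c).
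\end{proof}

To get from a critical point to a degree bound, we use two standard facts about affine varieties over an
algebraically closed field~\cite{heintz}. Every irreducible component of the zero set of $r$ polynomials of degree at
most $\delta$ has degree at most~$\delta^r$. The closure of the image of an irreducible variety under a linear projection has at
most the degree of the variety.

\begin{lem}\label{lem:3}
Theorem~\ref{thm:main} holds for all nested systems which satisfy (G1) and~(G2).
\end{lem}
\begin{proof}
Lemmas~\ref{lem:1} and~\ref{lem:2} provide a critical point $\mathbf Z\in\Omega[[t]]^M$ of $\cL$ with
invertible Hessian. By~\eqref{eq:subst}, its coordinates at the starred nodes include all the series
$\bc_j$ and $\bG_j$ of the solution. So $Y=q(t,\bu,\mathbf Z)$ for a polynomial $q$ of degree at most~$\delta$.

Let $\K'\subseteq\Omega$ be the algebraic closure of $\K(\bphi)$. We now regard $t$ and $\bu$ as coordinates,
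along with the $M$ variables and a further variable~$z$. The $M$ partial derivatives of $\cL$ and the polynomial $z-q$
have coefficients in $\K'$ and total degree at most~$\delta$. They vanish at $(t,\bu,\mathbf Z,Y)$, and at this
point their Jacobian matrix with respect to the last $M+1$ coordinates is invertible. Hence their zero set has dimension
$m+1$ at this point. Since $t,u_1,\dots,u_m$ are algebraically independent over~$\K'$, the point is a generic
point of an irreducible component of dimension $m+1$. This component has degree at most $\delta^{M+1}$.
The closure of its projection to the coordinates $(t,\bu,z)$ is a hypersurface of degree at most $\delta^{M+1}$.

We thus have a nonzero $\Phi\in\K'[t,\bu,z]$ of degree at most $\delta^{M+1}$ with $\Phi(t,\bu,Y)=0$.
This condition is a linear system over $\K$ for the coefficients of~$\Phi$, so it also has a nonzero solution
over~$\K$.
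\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Introduce indeterminates $\epsilon_{j,i,l}$, and for $j<m$ vectors $\bfeta_j$ of $n_{j+1}k_{j+1}$ further
indeterminates. Consider the nested system over $\K(\epsilon,\bfeta)$ with the same $\bQ_j$ and with
\[
  \tilde w_{j,i}=w_{j,i}+\sum_{l=0}^{k_j-1}\epsilon_{j,i,l}\,u_j^l,\qquad
  \tilde A_{j,i}=A_{j,i}+\bfeta_j\cdot\bc_{j+1}\quad(j<m),\qquad\tilde\bA_m=\bA_m.
\]
It still has degree at most~$\delta$. As all the divisors are monic, its solution has components in
$\K[\epsilon,\bfeta,\bu][[t]]$, and setting all the $\epsilon_{j,i,l}$ and $\bfeta_j$ to zero gives the solution of the
original system. Let $\tilde Y$ be formed from the perturbed solution with the same polynomial as~$Y$.

The perturbed system satisfies~(G1). Indeed, the values $\omega_\rho$ at the levels less than $j$ are algebraic over the
field generated over $\K$ by $\bu$ and the $\epsilon_{j',i,l}$ with $j'<j$. For $\pi$ of level $j-1$, the non-leading
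coefficients of the $n_j$ polynomials $\tilde w_{j,i}(\bom_{[\pi]},X)$ are therefore algebraically independent over this
field. So the product of these polynomials has no multiple root.

It also satisfies~(G2). At $t=0$, the equations of the levels $j,\dots,m$ determine $\tilde\bc_j$, so
$\tilde\bc_j|_{t=0}$ does not involve $\bfeta_{j-1}$. For $\rho$ and $\pi$ as in~(G2), the vector in question is thus
$\mathbf a_\pi=\mathbf a+\bfeta_{j-1}$, where $\mathbf a$ and $\bL_\rho$ are algebraic over
$\K(\bu,\epsilon,\bfeta_j,\dots,\bfeta_{m-1})$. Since $\bL_\rho\neq0$, we get $\mathbf a_\pi\cdot\bL_\rho\neq0$.

By Lemma~\ref{lem:3}, after clearing denominators, there is a nonzero $\tilde\Phi\in\K[\epsilon,\bfeta][t,\bu,z]$ of
degree at most $\delta^{M+1}$ in $t,\bu,z$ with $\tilde\Phi(t,\bu,\tilde Y)=0$. For each of the new indeterminates
in turn, divide the polynomial by the highest power of this indeterminate which it contains as a factor, and then set the indeterminate to zero.
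At every stage the polynomial remains nonzero and annihilates the corresponding specialization of~$\tilde Y$.
The last stage gives the required polynomial~$\Phi$.
\end{proof}

\section{Systems with Solutions of Large Degree}\label{sec:4}

The exponent in~\eqref{eq:M} is essentially the size of the tree of Section~\ref{sec:3}. We now show that a system
can make use of the whole tree, even if it only involves divided differences at zero.

We need the following case of Kummer theory. Let $r_1,\dots,r_N\in\mathbb C[\tau]$ be nonconstant, squarefree and
pairwise coprime, and let $d\geq2$. Then $\mathbb C(\tau)(r_1^{1/d},\dots,r_N^{1/d})$ has Galois group
$(\mathbb Z/d\mathbb Z)^N$ over $\mathbb C(\tau)$, which multiplies the radicals independently by $d$th roots of unity.
The radicals belong to distinct characters of this group, so they are linearly independent. Consequently, a linear
combination of them with nonzero coefficients in $\mathbb C(\tau)$ has trivial stabilizer, and so it has degree~$d^N$.

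\begin{thm}\label{thm:lower}
Let $m\geq1$, $n\geq2$, $k\geq1$ and $d\geq k+2$, and let $\delta=d(k+2)-1$. There is a nested system over $\mathbb Q$
of degree at most~$\delta$, with $n_j=n$ and $w_{j,i}=u_j^k$ for all $j$ and~$i$, for which a sum of components of
$\bc_1$ has degree at least $\delta^{\,n(nk)^m/9}$ over~$\mathbb Q(t)$.
\end{thm}
\begin{proof}
Let $p=\lfloor n/2\rfloor$. Put $I_m=\{p+1,\dots,n\}$, and $I_j=\{1,\dots,n\}$ for $j<m$. Let $b_1,\dots,b_p$ and
$\theta_{j,i}$ ($i\in I_j$) be integers, to be chosen below. The first $p$ equations of level $m$ are
\[
  F_{m,a}=\frac{b_a}d(u_1+\dots+u_m)-\frac td\sum_{l=2}^d\binom dl t^{l-2}F_{m,a}^{\,l}\qquad(a=1,\dots,p),
\]
where $F_{m,a}$ on the right is expanded by~\eqref{eq:div}. They have degree at most $d-1+d(k+1)=\delta$, and they say that
\[
  1+tF_{m,a}=\bigl(1+b_at(u_1+\dots+u_m)\bigr)^{1/d}.
\]
Let $h_m=t(F_{m,1}+\dots+F_{m,p})$, and let $h_{j-1}=\sum_{i\in I_j}c_{j,i,0}$ for $j=1,\dots,m$. The remaining equations are
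\[
  F_{j,i}=h_j+t\,\theta_{j,i}^k\,G_{j,i}\qquad(j=1,\dots,m,\ i\in I_j).
\]
Together we have a nested system of degree at most~$\delta$.

By~\eqref{eq:div}, the last equation means that
$h_j=\sum_lc_{j,i,l}u_j^l+(u_j^k-t\theta_{j,i}^k)G_{j,i}$. Write $t=\tau^k$, substitute $u_j=\zeta\theta_{j,i}\tau$, and
average over the $k$th roots of unity~$\zeta$. This gives
\[
  h_{j-1}=\frac1k\sum_{i\in I_j}\sum_{\zeta^k=1}h_j\big|_{u_j=\zeta\theta_{j,i}\tau}.
\]
Applying this for all $j$, we obtain
\[
  h_0=k^{-m}\sum_s\bigl((1+s\tau^{k+1})^{1/d}-1\bigr),\qquad
  s=b_a(\zeta_1\theta_{1,i_1}+\dots+\zeta_m\theta_{m,i_m}),
\]
where the sum is over all choices of $a$, of $i_j\in I_j$, and of $k$th roots of unity~$\zeta_j$. The number of terms is
\[
  N=p(n-p)k\,(nk)^{m-1}\geq\tfrac29\,n(nk)^m.
\]
As polynomials in the $b_a$ and $\theta_{j,i}$, the $N$ expressions $s$ are nonzero and pairwise distinct. We can therefore
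choose the integers so that the values are nonzero and pairwise distinct as well. Then the polynomials $1+s\tau^{k+1}$ are
squarefree and pairwise coprime, and $h_0$ has degree $d^N$ over~$\mathbb C(\tau)$. Its degree over $\mathbb Q(t)$ is at
least as large. Since $\delta<d^2$, we have $d^N\geq\delta^{N/2}\geq\delta^{\,n(nk)^m/9}$.
\end{proof}

For the parameters of Theorem~\ref{thm:lower}, the largest possible degree in Theorem~\ref{thm:main} thus lies between
$\delta^{\,n(nk)^m/9}$ and $\delta^{16n(nk)^m}$.

\section{Lattice Walks with Priorities}\label{sec:5}

Nested systems arise from walks in $\mathbb N^m$ in which later coordinates have priority over earlier ones, as in
Example~\ref{ex:1}. Let there be finitely many states. They may for instance record residues of the position and of the time,
as in the inhomogeneous models of~\cite{bk}. A model is a finite set of steps. Each step has an initial state, a final
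state, a weight in~$\K$, a displacement in $\mathbb Z^m$, and a level $j\in\{0,\dots,m\}$. A step of level $j$ may only be
taken when the coordinates $j+1,\dots,m$ of the current position are zero, and it must not decrease any coordinate other
than the $j$th. Walks start at the origin in a fixed state and stay in~$\mathbb N^m$.

\begin{cor}\label{cor:walks}
Suppose that a model has $n$ states, that no step decreases a coordinate by more than~$k$, where $nk\geq2$, and that the positive
entries of each displacement add up to at most~$s$. Then the generating function of the walks ending in a given state,
counted by length and endpoint, satisfies an algebraic equation of total degree at most $(k+s+2)^{16n(nk)^m}$.
\end{cor}
\begin{proof}
Let $\bF_m$ be the vector of these generating functions, and let $\bF_j=\bF_{j+1}|_{u_{j+1}=0}$ for $j=m-1,\dots,0$.
Take $w_{j,i}=u_j^k$. Then $\bF_j$ consists of components of~$\bc_{j+1}$, which gives the equations of the levels
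$1,\dots,m-1$. The equation of level $m$ comes from removing the last step of a walk. A step of level $j$ which decreases the
$j$th coordinate by $l\geq0$ contributes the product of~$t$, its weight, a monomial of degree at most $s$ in~$\bu$, and a component
of $\Delta_j^l\bF_j$ (of $\bF_0$ if $j=0$). This is a nested system of degree at most $k+s+2$, so Theorem~\ref{thm:main}
and~\eqref{eq:M} apply.
\end{proof}

Although these systems are linear, the doubly exponential dependence on $m$ cannot be avoided for them either.

\begin{example}
Let $m\geq2$, and let $\mathbf e_1,\dots,\mathbf e_m$ be the unit vectors. Take a starting state~$0$ and states $(j,i)$ for
$1\leq j<m$ and $i\in\{1,2\}$. The steps are as follows, with weight $1$ unless stated otherwise.
\begin{itemize}
\item In state~$0$, there are the steps $-\mathbf e_m$ and $\mathbf e_m+\mathbf e_l$ for $l<m$. They have level $m$ and keep the state.
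\item The state $(j,i)$ is entered by a step of level $j$ with displacement zero, from state $0$ if $j=m-1$, and from either of the
  states $(j+1,1)$ and $(j+1,2)$ otherwise.
\item In state $(j,i)$, there is the step $-\mathbf e_j$. It has level~$j$, keeps the state, and has weight $\theta_{j,i}$, where
  $\theta_{j,1}=1$ and $\theta_{j,2}=1+2^{j-1}$.
\end{itemize}
The walks which stay in state $0$ and end with last coordinate zero are counted by $C(t^2(u_1+\dots+u_{m-1}))$, where
$C(z)=(1-\sqrt{1-4z})/(2z)$. Entering state $(j,i)$ and emptying the $j$th coordinate there contributes a factor $t$ and
replaces $u_j$ by $\theta_{j,i}t$. So the walks which end at the origin in state $(1,1)$ or $(1,2)$ have the generating function
\[
  t^{m-1}\sum_{r=m-1}^{m-2+2^{m-1}}C(rt^3).
\]
The polynomials $1-4rt^3$ are squarefree and pairwise coprime. Hence this model, with $2m-1$ states and small steps, has a
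generating function of degree $2^{2^{m-1}}$.
\end{example}

Our proof uses the fixed point form~\eqref{eq:sys}, which guarantees that the perturbed system still has a solution.
Popescu's theorem applies to arbitrary polynomial systems with a nested solution. Finding explicit degree bounds in that
generality is a question which we have to leave open.

\vspace{-3.2em}
\renewcommand{\refname}{}
\end{document}
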